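\documentclass{amsart}

\usepackage{amsmath, amssymb, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Counting Signed Vexillary Permutations Bijectively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and H\"anni proved that, among signed permutations of a given size with a given number of positive entries, as many avoid 1234 as avoid 2143. We give a short bijective proof. Erasing one quadrant turns the statement into one about ordinary permutations, which follows from two applications of a Ferrers board argument of Babson and West.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
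A basic problem in pattern avoidance is to explain why two patterns are avoided equally often. An \textit{occurrence} of a pattern $\pi\in S_k$ in a sequence of distinct numbers is a subsequence in the same relative order as $\pi$, and a sequence with no occurrence \textit{avoids} $\pi$. A classical example is due to West \cite{west}: in the symmetric group $S_n$, the 1234-avoiding permutations are as numerous as the 2143-avoiding, or \textit{vexillary}, ones.

This note concerns the signed version of that example. Let $B_n$ be the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$ for all $i$. Let $B_n(\pi)$ consist of those $w$ for which the sequence
$$w(-n),\ldots,w(-1),w(1),\ldots,w(n)$$
avoids $\pi$. Levens, Lewis and Tenner \cite{llt} survey this notion under the name of global avoidance. Egge \cite{egge} showed that $|B_n(1234)|=\sum_{k=0}^n\binom{n}{k}^2C_k$, where $C_k$ is the $k$th Catalan number, and Anderson and Fulton \cite{af} conjectured that the same sum counts the vexillary signed permutations $B_n(2143)$.

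Gao and H\"anni \cite{gh} proved a refinement of the conjecture. Let $B_n^j$ be the set of $w\in B_n$ such that exactly $j$ of $w(1),\ldots,w(n)$ are positive, and put $B_n^j(\pi)=B_n^j\cap B_n(\pi)$.

\begin{theorem}[{\cite[Theorem 1.1]{gh}}]\label{thm:main}
The sets $B_n^j(1234)$ and $B_n^j(2143)$ have the same size whenever $0\leq j\leq n$.
\end{theorem}

The Weyl group $D_n$ is the union of the $B_n^j$ with $n-j$ even. Writing $D_n(\pi)=D_n\cap B_n(\pi)$, one deduces the following from the theorem and Egge's formula, as in \cite{gh}.

\begin{corollary}
We have $|B_n(2143)|=\sum_{k=0}^n\binom{n}{k}^2C_k$ and $|D_n(2143)|=|D_n(1234)|$.
\end{corollary}

The proof in \cite{gh}, the only earlier one we know of, encodes the two sets by generating trees with three-parameter labels. The trees are not isomorphic, so their paths are sorted by a further statistic, and the resulting generating functions are compared through recurrences and a triple induction. We replace all of this by an explicit bijection, whose proof relies on no outside result.

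The obstacle to a bijection is that a signed permutation is symmetric under a half-turn, and West's bijection does not preserve this symmetry \cite{af}. We therefore discard the symmetry at the outset. Erasing one quadrant of a signed permutation leaves an ordinary permutation, in which the two halves of the pattern 2143 can be changed from 21 to 12 one at a time.

Two ingredients are borrowed, and both are reproved below. The observations that two quadrants are monotone and that a third can be ignored are those of Gao and H\"anni \cite[Lemmas 2.1 and 2.2]{gh}. The method of changing the first part of a pattern by refilling a Ferrers board, including the unique fillings for 12 and 21, is that of Babson and West \cite{bw}, developed further by Backelin, West and Xin \cite{bwx}. What we add is a family of ordinary permutations in which the two monotonicity conditions vary independently, and an enlargement of the board that makes each condition change together with its half of the pattern.

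Section~\ref{sec:erase} carries out the reduction to ordinary permutations, and Section~\ref{sec:proof} completes the bijection. Section~\ref{sec:open} lists some questions that it leaves open.

\section{Ordinary permutations from signed permutations}\label{sec:erase}
Fix $0\leq j\leq n$ and put $N=n+j$. We draw a permutation $u$, signed or not, by placing a dot in each cell $(x,u(x))$, with columns $x$ increasing to the right and rows increasing upward. The word \textit{northeast} always means strictly to the right and strictly above.

The letters $\sigma$ and $\tau$ stand for patterns in $\{12,21\}$. An occurrence of $\sigma\oplus\tau$ consists of an occurrence of $\sigma$ and an occurrence of $\tau$, with both dots of the second northeast of both dots of the first. Thus $1234=12\oplus12$ and $2143=21\oplus21$.

\begin{definition}\label{def:A}
Let $A(\sigma,\tau)$ be the set of $u\in S_N$ such that
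\begin{itemize}
\item[(a)] no dot lies both in the lowest $j$ rows and in the last $j$ columns;
\item[(b)] the dots in the last $j$ columns avoid $\tau$;
\item[(c)] the dots in the lowest $j$ rows avoid $\sigma$;
\item[(d)] $u$ avoids $\sigma\oplus\tau$.
\end{itemize}
\end{definition}

The picture of $w\in B_n^j$ is invariant under the half-turn about the origin. It has $j$ dots in each of the top right and bottom left quadrants, and $n-j$ in each of the other two. Let $\widehat w\in S_N$ be the result of erasing the dots of the bottom right quadrant along with their rows and columns, as in Figure~\ref{fig:erase}. The top left quadrant of $w$ survives intact as the top left $n\times n$ block of $\widehat w$. The top right dots of $w$ fill the last $j$ columns of $\widehat w$, and the bottom left dots fill its lowest $j$ rows.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.28]
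\draw[very thick](0,-6)--(0,6);
\draw[very thick](-6,0)--(6,0);
\foreach \x/\y in {-5/-4,-4/2,-3/5,-2/-1,-1/3,2/1,5/4}
  {\node at (\x,\y) {$\bullet$};}
\foreach \x/\y in {1/-3,3/-5,4/-2}
  {\node at (\x,\y) {$\circ$};}
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=0.48]
\draw[gray](0,0) grid (7,7);
\draw[very thick](5,0)--(5,7);
\draw[very thick](0,2)--(7,2);
\foreach \x/\y in {1/1,2/4,3/7,4/2,5/5,6/3,7/6}
  {\node at (\x-0.5,\y-0.5) {$\bullet$};}
\end{tikzpicture}
\caption{Erasing the hollow dots of $w\in B_5^2(2143)$ (left) gives $\widehat w=1472536\in A(21,21)$ (right).}
\label{fig:erase}
\end{figure}

\begin{proposition}\label{prop:erase}
The map $w\mapsto\widehat w$ is a bijection from $B_n^j(\sigma\oplus\sigma)$ to $A(\sigma,\sigma)$.
\end{proposition}
\begin{proof}
Let $W$ be the set of $w\in B_n^j$ whose top right quadrant avoids $\sigma$, and let $U$ be the set of $u\in S_N$ satisfying (a)--(c) with $\tau=\sigma$. The half-turn sends occurrences of $\sigma$ to occurrences of $\sigma$. So for $w\in W$ the bottom left quadrant also avoids $\sigma$, and $\widehat w\in U$. Moreover $B_n^j(\sigma\oplus\sigma)\subseteq W$, because an occurrence of $\sigma$ in the top right quadrant forms $\sigma\oplus\sigma$ with its own image.

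An element of $W$ or of $U$ has $n-j$ dots in its top left $n\times n$ block. Conversely, place $n-j$ dots in distinct rows and columns of this block, leaving $j$ rows and $j$ columns empty. To extend the placement to an element of $U$, we must match the empty rows with the last $j$ columns, and the empty columns with the lowest $j$ rows. To extend it to an element of $W$, we must match the empty rows with the negatives of the empty columns, and then add the lower half by symmetry. Each of these matchings has to avoid $\sigma$, and exactly one matching of $j$ given rows with $j$ given columns does so. Both extensions therefore exist and are unique, so $w\mapsto\widehat w$ is a bijection $W\to U$.

It remains to show that $w\in W$ contains $\sigma\oplus\sigma$ if and only if $\widehat w$ does. An occurrence in $\widehat w$ is also one in $w$. Given an occurrence in $w$, choose a point $p$ of the plane, off the axes, that is northeast of the first two dots and has the last two northeast of it. The top right and bottom left quadrants avoid $\sigma$, so $p$ lies in neither. After applying the half-turn if necessary, $p$ lies in the top left quadrant. Then the first two dots are in the left half and the last two are in the top half, so none of them is erased.
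\end{proof}

\section{Completing the proof}\label{sec:proof}
We now change $\sigma$ while keeping $\tau$ fixed.

\begin{proposition}\label{prop:swap}
For each $\tau\in\{12,21\}$ there is a bijection $A(21,\tau)\to A(12,\tau)$.
\end{proposition}

A \textit{Ferrers board} is a set $\lambda$ of cells of the $N\times N$ square that is closed under moving left and moving down. An occurrence of $\sigma$ is \textit{enclosed} in $\lambda$ if the smallest rectangle of cells containing it lies in $\lambda$, or equivalently if the top right cell of that rectangle does. Two permutations \textit{agree outside} $\lambda$ if they have the same set of dots outside $\lambda$.

\begin{definition}
Let $X$ be the set of $u\in S_N$ satisfying (a) and (b). For $u\in X$, let $\lambda(u)$ be the Ferrers board of all cells $(x,y)$ with $x\leq n$ such that
$$y\leq j\quad\text{or}\quad\text{$u$ has an occurrence of $\tau$ northeast of $(x,y)$.}$$
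\end{definition}

The cells with $y\leq j$ are our addition to the board of Babson and West. They allow (c) and (d) to be read as a single condition.

\begin{lemma}\label{lem:enclosed}
A permutation $u\in X$ lies in $A(\sigma,\tau)$ if and only if it has no occurrence of $\sigma$ enclosed in $\lambda(u)$.
\end{lemma}
\begin{proof}
Take an occurrence of $\sigma$, and let $(x,y)$ be the top right cell of its rectangle. The occurrence violates (c) exactly when $y\leq j$, and then $x\leq n$ by (a). It is the first half of an occurrence of $\sigma\oplus\tau$ exactly when $\tau$ occurs northeast of $(x,y)$, and then $x\leq n$ by (b). So one of these two things happens if and only if $(x,y)\in\lambda(u)$.
\end{proof}

\begin{lemma}\label{lem:board}
If $u\in X$ and $v\in S_N$ agree outside $\lambda(u)$, then $v\in X$ and $\lambda(v)=\lambda(u)$.
\end{lemma}
\begin{proof}
The last $j$ columns of $u$ and $v$ are identical, so $v\in X$. Suppose that the boards differ, and let $c$ be a highest cell lying in only one of them. Then just one of $u,v$ has an occurrence of $\tau$ northeast of $c$. Some dot $d$ of this occurrence is not common to $u$ and $v$, so $d\in\lambda(u)$. As $d$ is higher than $c$, also $d\in\lambda(v)$. But $d$ is northeast of $c$, so both boards contain $c$, a contradiction.
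\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\lambda$ be a Ferrers board and let $u\in S_N$. Among the permutations that agree with $u$ outside $\lambda$, exactly one has no occurrence of $\sigma$ enclosed in $\lambda$.
\end{lemma}
\begin{proof}
Call a row or column \textit{free} if its dot in $u$ lies in $\lambda$. The permutations in question are obtained by matching the free rows with the free columns through cells of $\lambda$. Fill the free rows from top to bottom. The columns \textit{available} for row $y$ are the free columns $x$, not yet used, with $(x,y)\in\lambda$. Every column $x$ used for a higher row satisfies $(x,y)\in\lambda$, so the number of available columns does not depend on the earlier choices. This number is positive, since $u$ arises from some sequence of choices. Hence the process never gets stuck.

In the finished permutation, the available columns passed over in row $y$ are exactly the columns $x$ with $(x,y)\in\lambda$ whose dot is below row $y$. Thus the dot in row $y$ is the upper dot of an enclosed 12 if and only if an available column lies to its left, and of an enclosed 21 if and only if one lies to its right. So there is no enclosed 12 precisely when we always take the leftmost available column, and no enclosed 21 precisely when we always take the rightmost.
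\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
By Lemma~\ref{lem:board}, the relation ``$u$ and $v$ agree outside $\lambda(u)$'' is an equivalence relation on $X$. The same lemma shows that the class of $u$ consists of all permutations agreeing with $u$ outside $\lambda(u)$, and that they all have the same board. By Lemmas~\ref{lem:enclosed} and~\ref{lem:greedy}, each class contains exactly one element of $A(21,\tau)$ and exactly one element of $A(12,\tau)$. Send the first to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The reflection $(x,y)\mapsto(N+1-y,N+1-x)$ exchanges the lowest $j$ rows with the last $j$ columns. It preserves each of the patterns 12 and 21, and turns $\sigma\oplus\tau$ into $\tau\oplus\sigma$. It is therefore a bijection $A(\sigma,\tau)\to A(\tau,\sigma)$. Applying Proposition~\ref{prop:swap}, then the reflection, then Proposition~\ref{prop:swap} again, we get bijections
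$$A(21,21)\longrightarrow A(12,21)\longrightarrow A(21,12)\longrightarrow A(12,12).$$
Proposition~\ref{prop:erase} identifies the first set with $B_n^j(2143)$ and the last with $B_n^j(1234)$.
\end{proof}

\begin{example}
The signed permutation $w\in B_5^2(2143)$ of Figure~\ref{fig:erase} has $(w(1),\ldots,w(5))=(-3,1,-5,-2,4)$. Starting from $\widehat w$, the three steps are
$$1472536\longmapsto4271536\longmapsto5137264\longmapsto5237164,$$
the first of which is shown in Figure~\ref{fig:board}. Restoring the erased quadrant gives $w'\in B_5^2(1234)$ with $(w'(1),\ldots,w'(5))=(4,-5,-1,2,-3)$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[gray!30](0,0)--(5,0)--(5,2)--(2,2)--(2,5)--(0,5)--cycle;
\draw[gray](0,0) grid (7,7);
\foreach \x/\y in {1/1,2/4,3/7,4/2,5/5,6/3,7/6}
  {\node at (\x-0.5,\y-0.5) {$\bullet$};}
\node at (8.5,3.5) {$\longmapsto$};
\begin{scope}[shift={(10,0)}]
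\fill[gray!30](0,0)--(5,0)--(5,2)--(2,2)--(2,5)--(0,5)--cycle;
\draw[gray](0,0) grid (7,7);
\foreach \x/\y in {1/4,2/2,3/7,4/1,5/5,6/3,7/6}
  {\node at (\x-0.5,\y-0.5) {$\bullet$};}
\end{scope}
\end{tikzpicture}
\caption{The board $\lambda(1472536)$ for $j=2$ and $\tau=21$. The free rows $4,2,1$ take the rightmost available columns in the first picture and the leftmost in the second.}
\label{fig:board}
\end{figure}

\section{Open questions}\label{sec:open}
Gao and H\"anni \cite[Section 4]{gh} ask for a length-preserving bijection between their two families of lattice paths with a prescribed starting point and signature. Our bijection does not pass through these paths. Can it be adapted to keep track of the signature?

They also conjecture that $|B_n^j(12345)|=|B_n^j(21354)|$. The argument above does not prove this as it stands. For these patterns the top right and bottom left quadrants need not be monotone, so the top left quadrant no longer determines them. An extension would have to keep their patterns related by the half-turn.

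\end{document}
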